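\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\topdeg}{{\operatorname{top}}}

\begin{document}

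\title[The coproduct for quiver varieties]
{Quiver varieties and tensor products: a short proof of the coproduct theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakajima's theorem that his coproduct on
convolution algebras of quiver varieties is an algebra homomorphism,
induced by hyperbolic restriction. The proof uses neither the
decomposition theorem nor Braden's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\pi\colon\M\to\M_0$ be the projective morphism between the two
quiver varieties attached to an arbitrary quiver, and let
$Z=\M\times_{\M_0}\M$. A decomposition of the framing gives a
$\C^*$-action, whose fixed points have their own fiber product
$Z^{\C^*}$. In \cite{Na-II} Nakajima introduced the map
\[
  \Delta_c\colon H_*(Z)\to H_*(Z^{\C^*}),\qquad a\mapsto c^{-1}\ast a\ast c .
\]
Here $c$ is any unitriangular class on a correspondence
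$Z_\fT\subset\M\times\M^{\C^*}$, for example the stable envelope of
Maulik and Okounkov \cite{MO}. The map is a geometric version of the
coproduct on a Yangian. The main theorem \cite[\S3(iv)]{Na-II} says that
$\Delta_c$ is the hyperbolic restriction $p_!i^*$ followed by conjugation
by $c$, and is therefore an algebra homomorphism. The purpose of this
paper is to give a simpler proof of both assertions.

The difficulty is that $c^{-1}$ is only a left inverse. The class
$c\ast c^{-1}$ lives on a variety which in general is not comparable with
$Z$, so it cannot be cancelled in $\Delta_c(a)\ast\Delta_c(a')$. Nakajima
overcomes this with perverse sheaves. The decomposition theorem and an
argument from \cite{Lu,VV} show that the relevant hyperbolic restriction
is semisimple. Braden's theorem \cite{Braden} then turns $c^{-1}$ into a
morphism of sheaves, which is a two-sided inverse by semisimplicity. The
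description of stable envelopes by hyperbolic restriction was developed
further in \cite{BFN,Na-lect,COZZ}, and a coproduct in Morava $E$-theory
is constructed in the appendix of \cite{YZ}.

We never form $c\ast c^{-1}$. Instead we observe that
\emph{$H_*(Z_\fT)$ is a free right $H_*(Z^{\C^*})$-module of rank one,
with generator $c$}. This follows from the five lemma. Since $H_*(Z)$
acts on the same space from the left, we get
\[
  a\ast c=c\ast\Delta_c(a).
\]
This identity shows at once that $\Delta_c$ is multiplicative
(Theorem~\ref{thm:hom}). Read as an identity between morphisms of
sheaves, it is the comparison with $p_!i^*$ (Theorem~\ref{thm:sheaf}). We
do not need semismallness, perverse sheaves, the decomposition theorem,
Braden's theorem or equivariant localization. Semisimple perverse sheaves
appear only in \S\ref{sec:mult}, in an application whose statement
involves them.

Let us indicate what is borrowed. The construction of $c^{-1}$ is that of
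\cite[\S3(ii)]{Na-II}, and we supply its details. A triangularity
argument is also used there, for the fibers over a point of
$\M_0^{\C^*}$. Our point is to apply it to the correspondence $Z_\fT$
itself, and to let $c$ prove the exactness of the sequences involved.
This way of splitting a cellular filtration is familiar from motivic
decompositions \cite{Karpenko,Brosnan}. An intertwining relation between
stable envelopes and lagrangian Steinberg correspondences, as operators
on equivariant cohomology, is in \cite[\S4.6]{MO}. No result of
\cite{Na-II} is used in the proofs of the two theorems.

\subsection*{Notations}

We keep the notation of \cite{Na-II}, whose sections are numbered as in
the arXiv version. Varieties are complex, $\dim$ is the complex
dimension, and $H_*$ is Borel--Moore homology with coefficients in $\C$.
We write $D(X)$ for the bounded constructible derived category and $\DD$
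for Verdier duality. For nonsingular $X$ we put $\cC_X=\C_X[\dim X]$, and
for closed $S\subset X$ we identify
\[
  H_{\dim X-k}(S)=H^k_S(X,\cC_X)
\]
by Poincar\'e duality. We say that these classes have \emph{degree} $k$,
and write $H_\topdeg(S)$ for the part of degree $0$. These conventions
apply to each connected component of $X$ separately.

\section{Quiver varieties}

Fix a finite quiver with vertex set $I$; edge loops are allowed. Let $V$,
$W$ be $I$-graded vector spaces with dimension vectors $\bv$, $\bw$. We
consider triples $(B,a,b)$, where $B=(B_h)$ is a representation of the
doubled quiver on $V$, and $a\colon W\to V$, $b\colon V\to W$ are graded
linear maps, subject to the moment map equation $\varepsilon BB+ab=0$. A
triple is \emph{stable} if $\Ker b$ contains no nonzero $B$-invariant
graded subspace.

Let $\M_0$ be the affine quotient of the space of triples by
$G=\prod_i\GL(V_i)$, and let $\M=\M(\bv,\bw)$ be the quotient of the
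stable locus. Then $\M$ is a nonsingular symplectic variety, and there is
a projective morphism $\pi\colon\M\to\M_0$. See \cite[\S3]{Na-alg}.

\section{Tensor product varieties}

Fix a decomposition $W=W^1\oplus W^2$, and put
$\lambda(t)=\id_{W^1}\oplus\, t\id_{W^2}$. We let $\C^*$ act by
$(B,a,b)\mapsto(B,a\lambda(t)^{-1},\lambda(t)b)$. The action preserves
the symplectic form, and $\pi$ is equivariant.

\subsection{Fixed points and attracting sets}

We recall the geometry from \cite[\S3]{Na-Tensor}. Taking direct sums of
triples gives a decomposition into open and closed subvarieties
\[
  \M^{\C^*}=\bigsqcup_{\alpha}\M_\alpha,\qquad
  \M_\alpha=\M(\bv^1,\bw^1)\times\M(\bv^2,\bw^2),
\]
where $\alpha=(\bv^1,\bv^2)$ and $\bv^1+\bv^2=\bv$. We fix a total order
on the indices which refines the componentwise order on $\bv^1$.

Let $\fT_0$ be the closed subvariety of points $x\in\M_0$ for which
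$\lim_{t\to0}\lambda(t)x$ exists. The inclusion and the limit are
morphisms
\[
  \M_0\xleftarrow{\ i\ }\fT_0\xrightarrow{\ p\ }\M_0^{\C^*}.
\]
Put $\fT=\pi^{-1}(\fT_0)$. As $\pi$ is proper, $\fT$ is the disjoint
union of the sets $\fT_\alpha$ of points whose limit lies in $\M_\alpha$.
The limit map $p_\alpha\colon\fT_\alpha\to\M_\alpha$ satisfies
$\pi p_\alpha=p\pi$. Using $t\to\infty$ we define $\fT_0^-$, $p^-$,
$\fT^-$, $\fT^-_\alpha$, $p^-_\alpha$ in the same way.

By the theorem of Bia{\l}ynicki-Birula \cite{BB}, $\fT_\alpha$ and
$\fT^-_\alpha$ are nonsingular locally closed subvarieties, and
$p_\alpha$, $p_\alpha^-$ are affine space bundles. At a point of
$\M_\alpha$, the tangent space of $\fT_\alpha$ (resp.\ $\fT_\alpha^-$) is
the sum of the nonnegative (resp.\ nonpositive) weight spaces. The
symplectic form pairs opposite weights, so
\begin{equation}\label{eq:dim}
  \dim\fT_\alpha=\dim\fT^-_\alpha=\tfrac12(\dim\M+\dim\M_\alpha).
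\end{equation}

The unions
\[
  \fT_{\le\alpha}=\bigsqcup_{\beta\le\alpha}\fT_\beta,\qquad
  \fT^-_{\ge\alpha}=\bigsqcup_{\beta\ge\alpha}\fT^-_\beta
\]
are closed, and hence so are the similarly defined $\fT_{<\alpha}$,
$\fT^-_{>\alpha}$. Let us recall the reason, which is not affected by
edge loops. For $[B,a,b]\in\fT$ let $b^1$ be the $W^1$-component of $b$,
and let $V'\subset V$ be the common kernel of the maps
$b^1B_{h_N}\cdots B_{h_1}$ over all paths. The entries of
$b^1B_{h_N}\cdots B_{h_1}a|_{W^2}$ have weight $-1$, so they vanish and
$a(W^2)\subset V'$. Combine $\lambda(t)$ with the element of $G$ which is
$t$ on $V'$ and $1$ on a complement. As $t\to0$ the triple tends to the
direct sum of the stable triples induced on $(V/V',W^1)$ and $(V',W^2)$.
Thus $\bv^1=\dim V/V'$, which is lower semicontinuous on $\fT$. For
$\fT^-$ exchange $W^1$ and $W^2$.

\begin{Lemma}\label{lem:meet}
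The intersection $\fT^-_{\ge\gamma}\cap\fT_{\le\alpha}$ is empty if
$\gamma>\alpha$, and is $\M_\alpha$ if $\gamma=\alpha$.
\end{Lemma}

\begin{proof}
The intersection is closed and invariant, so it contains both limits of
each of its points. Its fixed points lie in the $\M_\beta$ with
$\gamma\le\beta\le\alpha$. Hence it is empty if $\gamma>\alpha$, and is
$\fT^-_\alpha\cap\fT_\alpha$ if $\gamma=\alpha$. By the description of
tangent spaces, $\fT^-_\alpha$ and $\fT_\alpha$ are transversal along
$\M_\alpha$, and their intersection coincides with $\M_\alpha$ in a
neighborhood of $\M_\alpha$. Every orbit in $\fT^-_\alpha\cap\fT_\alpha$
enters this neighborhood, and so lies in $\M_\alpha$.
\end{proof}

\subsection{Fiber products}

We use four closed correspondences:
\begin{align*}
  Z&=\{(x,x')\in\M\times\M\mid\pi(x)=\pi(x')\},\\
  Z^{\C^*}&=\{(y,y')\in\M^{\C^*}\times\M^{\C^*}\mid\pi(y)=\pi(y')\},\\
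  Z_\fT&=\{(x,y)\in\fT\times\M^{\C^*}\mid p\pi(x)=\pi(y)\},\\
  Z_{\fT^-}&=\{(y,x)\in\M^{\C^*}\times\fT^-\mid \pi(y)=p^-\pi(x)\}.
\end{align*}
The last two are regarded as subvarieties of $\M\times\M^{\C^*}$ and
$\M^{\C^*}\times\M$. A morphism from $\mathbb P^1$ to the affine variety
$\M_0$ is constant, so $\fT_0\cap\fT_0^-=\M_0^{\C^*}$. It follows that
the composite of $Z_{\fT^-}$ and $Z_\fT$ is contained in $Z^{\C^*}$.

The graphs
\[
  \Gamma_\alpha=\{(x,p_\alpha(x))\mid x\in\fT_\alpha\},\qquad
  \Gamma^-_\alpha=\{(p^-_\alpha(x),x)\mid x\in\fT^-_\alpha\}
\]
lie in $Z_\fT$ and $Z_{\fT^-}$ respectively. By \eqref{eq:dim} their
fundamental classes have degree $0$.

\section{Coproduct}

\subsection{Convolution algebras}

Let $X_1$, $X_2$, $X_3$ be nonsingular. The convolution of classes
supported on closed subvarieties of $X_1\times X_2$ and $X_2\times X_3$
is
\[
  s\ast s'=p_{13*}(p_{12}^*s\cap p_{23}^*s').
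\]
In terms of cohomology with supports, one pulls back, takes the cup
product, and integrates over $X_2$. This is defined when $p_{13}$ is
proper on the intersection of the supports. It is associative and adds
degrees. It commutes with enlarging the supports, and with restriction to
an open subset of $X_1$. See \cite[\S2.7]{CG}.

In all cases below, the image under $\pi$ of the middle point is
determined by the outer points, and the required properness follows from
that of $\pi$. Thus $H_*(Z)$ and $H_*(Z^{\C^*})$ are graded algebras,
whose units are the classes of the diagonals. The space $H_*(Z_\fT)$ is a
left $H_*(Z)$- and right $H_*(Z^{\C^*})$-bimodule, and $H_*(Z_{\fT^-})$
is a bimodule in the other order. There is also a product
\[
  H_*(Z_{\fT^-})\otimes H_*(Z_\fT)\to H_*(Z^{\C^*}).
\]

\subsection{Convolution by $Z_\fT$}

From now on we fix a class $c=\sum_\alpha c_\alpha\in H_\topdeg(Z_\fT)$
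such that
\begin{subequations}\label{eq:cond}
\begin{align}
  &c_\alpha\in H_\topdeg\bigl(Z_\fT\cap(\fT_{\le\alpha}\times\M_\alpha)\bigr),
  \label{eq:conda}\\
  &\text{the restriction of $c_\alpha$ to
  $Z_\fT\cap(\fT_\alpha\times\M_\alpha)$ is $[\Gamma_\alpha]$.}
  \label{eq:condb}
\end{align}
\end{subequations}
In \cite[\S3(ii)]{Na-II}, $c_\alpha$ is the sum of
$[\overline{\Gamma_\alpha}]$ and a linear combination of closures of
half-dimensional components of $Z_\fT\cap(\fT_\beta\times\M_\alpha)$ with
$\beta<\alpha$. So every class considered there satisfies
\eqref{eq:cond}.

Let $Y$ be a nonsingular variety with a morphism to $\M_0^{\C^*}$. For a
subvariety $S\subset\fT$ we put $S_Y=S\times_{\M_0^{\C^*}}Y$, where $S$
is mapped by $p\pi$. For $Y=\M^{\C^*}$ we have $(\M^{\C^*})_Y=Z^{\C^*}$
and $\fT_Y=Z_\fT$.

\begin{Proposition}\label{prop:free}
The map $c\ast\colon H_*((\M^{\C^*})_Y)\to H_*(\fT_Y)$ is bijective.
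\end{Proposition}

\begin{proof}
Put $A_\beta=H_*((\M_\beta)_Y)$, and consider the diagram
\[
\begin{CD}
  \bigoplus_{\beta<\alpha}A_\beta @>>> \bigoplus_{\beta\le\alpha}A_\beta
  @>>> A_\alpha\\
  @VVV @VVV @VV{(p_\alpha\times\id)^*}V\\
  H_*((\fT_{<\alpha})_Y) @>>> H_*((\fT_{\le\alpha})_Y) @>>r>
  H_*((\fT_\alpha)_Y).
\end{CD}
\]
The top row is short exact. The bottom row is part of the long exact
sequence of a closed subvariety and its open complement. The first two
vertical maps send $(m_\beta)$ to $\sum c_\beta\ast m_\beta$. They are
defined by \eqref{eq:conda}, and the left square commutes.

The map $r$ is restriction to $(\M\setminus\fT_{<\alpha})\times Y$. It
kills $c_\beta\ast m_\beta$ for $\beta<\alpha$, and by \eqref{eq:condb}
it sends $c_\alpha\ast m_\alpha$ to $[\Gamma_\alpha]\ast m_\alpha$.
Convolution with the graph of the smooth morphism $p_\alpha$ is pull-back
by $p_\alpha\times\id$, so the right square also commutes.

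The right vertical map is bijective, since $(\fT_\alpha)_Y$ is an affine
space bundle over $(\M_\alpha)_Y$. Hence $r$ is surjective in every
degree, the connecting homomorphisms vanish, and the bottom row is short
exact. By induction on $\alpha$ and the five lemma, the middle vertical
map is bijective. For the largest $\alpha$ this is the assertion.
\end{proof}

Next we construct the class which appears in the definition of
$\Delta_c$.

\begin{Proposition}\label{prop:inverse}
There is a unique $c^{-1}\in H_*(Z_{\fT^-})$ with $c^{-1}\ast c=1$. It
has degree $0$.
\end{Proposition}

\begin{proof}
Put $c^-_\gamma=[\overline{\Gamma^-_\gamma}]$, $c^-=\sum c^-_\gamma$ and
$u=c^-\ast c\in H_\topdeg(Z^{\C^*})$. The classes $e_\alpha$ of the
diagonals of the $\M_\alpha$ are orthogonal idempotents with sum $1$. We
have $e_\gamma\ast u\ast e_\alpha=c^-_\gamma\ast c_\alpha$, and the
intersection defining this product is supported in
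\[
  \M_\gamma\times(\fT^-_{\ge\gamma}\cap\fT_{\le\alpha})\times\M_\alpha .
\]
By Lemma~\ref{lem:meet} it vanishes if $\gamma>\alpha$. If
$\gamma=\alpha$, it can be computed after removing
$\fT^-_{>\alpha}\cup\fT_{<\alpha}$ from the middle factor. It is then the
intersection of the submanifolds $\Gamma^-_\alpha\times\M_\alpha$ and
$\M_\alpha\times\Gamma_\alpha$, which meet in
$\{(y,y,y)\mid y\in\M_\alpha\}$. Their common tangent vectors are the
$(\xi,\xi,\xi)$ with $\xi$ tangent to $\M_\alpha$, and $\dim\M_\alpha$ is
the expected dimension by \eqref{eq:dim}. So they are transversal, and
$e_\alpha\ast u\ast e_\alpha=e_\alpha$.

Thus $1-u$ is strictly triangular, hence nilpotent, and $u$ is invertible
in $H_\topdeg(Z^{\C^*})$. We can take $c^{-1}=u^{-1}\ast c^-$.

For uniqueness, apply Proposition~\ref{prop:free} to $\lambda^{-1}$ and
$c^-$, with the order reversed and the factors exchanged. It shows that
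every class in $H_*(Z_{\fT^-})$ has the form $m\ast c^-$ with
$m\in H_*(Z^{\C^*})$. The equation $m\ast c^-\ast c=1$ forces $m=u^{-1}$.
\end{proof}

\subsection{Coproduct by convolution}

For $a\in H_*(Z)$ we put
\[
  \Delta_c(a)=c^{-1}\ast a\ast c\in H_*(Z^{\C^*}).
\]

\begin{Theorem}\label{thm:hom}
The class $\Delta_c(a)$ is the unique solution of
\begin{equation}\label{eq:intertwine}
  a\ast c=c\ast\Delta_c(a).
\end{equation}
The map $\Delta_c$ is a unital homomorphism of graded algebras.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:free} for $Y=\M^{\C^*}$, there is a unique
$m\in H_*(Z^{\C^*})$ with $a\ast c=c\ast m$. Multiplying on the left by
$c^{-1}$ gives $m=\Delta_c(a)$. Therefore
\[
  \Delta_c(a\ast a')=c^{-1}\ast a\ast(a'\ast c)
  =c^{-1}\ast a\ast c\ast\Delta_c(a')=\Delta_c(a)\ast\Delta_c(a').
\]
Finally $\Delta_c(1)=c^{-1}\ast c=1$, and both $c$ and $c^{-1}$ have
degree $0$.
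\end{proof}

\begin{Remark}
Everything so far is valid with coefficients in any commutative ring, for
instance $\mathbb Z$, over which the $c_\alpha$ are defined.
\end{Remark}

\subsection{Sheaf-theoretic analysis}

It remains to translate \eqref{eq:intertwine}. Let $\pi^{\C^*}$ be the
restriction of $\pi$ to the fixed points, and put
\[
  L=\pi_!\cC_\M,\qquad L'=\pi^{\C^*}_!\cC_{\M^{\C^*}},\qquad
  \Phi=p_!i^*\colon D(\M_0)\to D(\M_0^{\C^*}).
\]
The complexes $L$ and $L'$ are self-dual, as $\pi$ is proper.

We first set up the usual dictionary, following \cite[\S8.6]{CG}. We use
the standard formulas \cite[3.4.4, 3.1.13]{KS}
\begin{gather*}
  \DD F\boxtimes F'\cong R\mathcal Hom(\pr_1^*F,\pr_2^!F'),\\
  j^!R\mathcal Hom(K,K')\cong R\mathcal Hom(j^*K,j^!K').
\end{gather*}
Take for $j$ the diagonal of $X=\M_0$ or $\M_0^{\C^*}$, and then the
closed embedding $(i,p)\colon\fT_0\to\M_0\times\M_0^{\C^*}$. We get
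isomorphisms
\begin{equation}\label{eq:kernel}
\begin{aligned}
  \Hom(F,F')&\cong H^0_{\mathrm{diag}}(X\times X,\DD F\boxtimes F'),\\
  \Hom(\Phi F,F')\cong\Hom(i^*F,p^!F')
  &\cong H^0_{\fT_0}(\M_0\times\M_0^{\C^*},\DD F\boxtimes F'),
\end{aligned}
\end{equation}
natural in $F$ and $F'$. Moreover, for a proper morphism
$g\colon X'\to X$ and a closed subvariety $R\subset X\times X''$, proper
base change gives
\begin{equation}\label{eq:base}
  H^0_R(X\times X'',g_*E\boxtimes K)\cong
  H^0_{(g\times\id)^{-1}R}(X'\times X'',E\boxtimes K).
\end{equation}
This map is pull-back by $g\times\id$ followed by $g^*g_*E\to E$. The
same holds in the second factor.

Let $g\colon Y\to\M_0^{\C^*}$ be proper, with $Y$ nonsingular. Applying
\eqref{eq:kernel} and \eqref{eq:base} to $L$, $L'$, $g_!\cC_Y$ and their
shifts, we obtain graded isomorphisms
\begin{align*}
  H_*(Z)&\cong\Ext^\bullet(L,L),\\
  H_*((\M^{\C^*})_Y)&\cong\Ext^\bullet(L',g_!\cC_Y),\\
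  H_*(\fT_Y)&\cong\Ext^\bullet(\Phi L,g_!\cC_Y).
\end{align*}
We denote all of them by $s\mapsto\widehat s$. For $Y=\M^{\C^*}$ the last
two read $H_*(Z^{\C^*})\cong\Ext^\bullet(L',L')$ and
$H_*(Z_\fT)\cong\Ext^\bullet(\Phi L,L')$. In particular $c$ gives a
morphism
\[
  \widehat c\colon\Phi L\to L'.
\]
These are the identifications of \cite[\S3(iv)]{Na-II}. Those for $Z$ and
$Z^{\C^*}$ are the isomorphisms between convolution and Yoneda algebras
of \cite[8.6.7]{CG}, and we need only that they send the class of the
diagonal to the identity. Morphisms go from the first factor to the
second, so convolution and composition are written in opposite orders.

\begin{Lemma}\label{lem:Yoneda}
For $a\in H_*(Z)$ and $m\in H_*((\M^{\C^*})_Y)$ we have
\[
  \widehat{a\ast c}=\widehat c\circ\Phi(\widehat a),\qquad
  \widehat{c\ast m}=\widehat m\circ\widehat c.
\]
\end{Lemma}

\begin{proof}
Convolution with $c$ allows arbitrary coefficients on the outer factor.
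Namely, let $X$ be any variety, $E\in D(X)$, and
$s\in H^0_R(X\times\M,E\boxtimes\cC_\M)$. Pull $s$ back to
$X\times\M\times\M^{\C^*}$ and take the cup product with $c$. The result
has coefficients in $p_{13}^!(E\boxtimes\cC_{\M^{\C^*}})$. If $p_{13}$ is
proper on its support, the trace $p_{13!}p_{13}^!\to\id$ gives a class
$s\ast c$ with coefficients in $E\boxtimes\cC_{\M^{\C^*}}$. Each of the
three steps commutes with morphisms in $E$ and with pull-back along
morphisms $X'\to X$. Hence the operation commutes with \eqref{eq:base}.
For nonsingular $X$ and $E=\cC_X[k]$ it is the usual convolution.

Take $X=\M_0$, $E=\DD F$ and $R=\{(\pi(x),x)\mid x\in\M\}$. The
properness condition holds because $\pi$ is proper. By \eqref{eq:kernel}
and \eqref{eq:base} we obtain maps
\[
  \kappa_F\colon\Hom(F,L)\to\Hom(\Phi F,L'),
\]
natural in $F\in D(\M_0)$. If $a$ has degree $k$ and $F=L[-k]$,
compatibility with \eqref{eq:base} for $g=\pi$ says that
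$\kappa_F(\widehat a)=\widehat{a\ast c}$. In particular
$\kappa_L(\id)=\widehat{1\ast c}=\widehat c$. Naturality with respect to
$\widehat a\colon F\to L$ now gives
\[
  \widehat{a\ast c}=\kappa_F(\id\circ\,\widehat a)
  =\kappa_L(\id)\circ\Phi(\widehat a)=\widehat c\circ\Phi(\widehat a).
\]

For the second formula we multiply by $c$ on the left, with $\M_0^{\C^*}$
as the last factor and the graph of $\pi^{\C^*}$ as the support. The same
construction gives maps $\Hom(L',F')\to\Hom(\Phi L,F')$, natural in
$F'\in D(\M_0^{\C^*})$. They send $\widehat m$ to $\widehat{c\ast m}$
when $F'$ is a shift of $g_!\cC_Y$. In particular they send $\id_{L'}$ to
$\widehat c$, so by naturality they are given by composition with
$\widehat c$.
\end{proof}

\begin{Theorem}\label{thm:sheaf}
The morphism
$\widehat c\colon p_!i^*\pi_!\cC_\M\to\pi^{\C^*}_!\cC_{\M^{\C^*}}$ is an
isomorphism, and $\Delta_c$ is equal to the composite
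\[
  \Ext^\bullet(L,L)\xrightarrow{\ p_!i^*\ }\Ext^\bullet(\Phi L,\Phi L)
  \xrightarrow{\ \operatorname{Ad}(\widehat c)\ }\Ext^\bullet(L',L').
\]
\end{Theorem}

\begin{proof}
Let $Y$ be a point $x\in\M_0^{\C^*}$. Then $\Ext^\bullet(K,g_!\cC_Y)$ is
the dual of the stalk cohomology of $K$ at $x$. By
Lemma~\ref{lem:Yoneda}, the transpose of the map induced by $\widehat c$
on this stalk is $c\ast$, which is bijective by
Proposition~\ref{prop:free}. Hence $\widehat c$ is an isomorphism. By
Lemma~\ref{lem:Yoneda} for $Y=\M^{\C^*}$, the identity
\eqref{eq:intertwine} reads
\[
  \widehat c\circ\Phi(\widehat a)=\widehat{\Delta_c(a)}\circ\widehat c.
  \qedhere
\]
\end{proof}

\subsection{Equivariant homology version}

Let $\mathbb G$ be a connected linear algebraic group acting on $\M$ and
$\M_0$, commuting with $\pi$ and $\lambda$. An example is the group
$\C^*\times\C^*\times\prod_i\GL(W^1_i)\times\GL(W^2_i)$ of
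\cite[\S3(vi)]{Na-II}. Suppose that the $c_\alpha$ are linear
combinations of irreducible components of $Z_\fT$, as they are there.
These components and the $\overline{\Gamma^-_\alpha}$ are invariant, so
they have equivariant fundamental classes.

The long exact sequences, Thom isomorphisms and sheaf operations used
above all exist equivariantly. Hence, with $Y=\M^{\C^*}$, the same proofs
give Theorems~\ref{thm:hom} and \ref{thm:sheaf} for $H_*^{\mathbb G}$ and
the equivariant derived category \cite{BL}. That $\widehat c$ is an
isomorphism is checked after forgetting the action, where it has already
been proved.

\section{Tensor product multiplicities}\label{sec:mult}

In this section we recover the multiplicity formula of
\cite[\S4(iii)]{Na-II}. Its statement presupposes that $L$ and $L'$ are
semisimple perverse sheaves. This is the decomposition theorem for
semismall morphisms \cite{BM}, applied to $\pi$ and $\pi^{\C^*}$ as in
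\cite[\S4]{Na-II}. We use it only here.

For simple summands $P$ of $L$ and $Q$ of $L'$, put $V_P=\Hom(L,P)$ and
$V_Q=\Hom(L',Q)$. Under $a\cdot\varphi=\varphi\circ\widehat a$ these are
the simple modules of $H_\topdeg(Z)$ and $H_\topdeg(Z^{\C^*})$
respectively. They are realized as the monodromy-isotypic pieces of the
top homology of fibers \cite[\S8.9]{CG}.

\begin{Corollary}
The complex $p_!i^*P$ is a semisimple perverse sheaf. If $V_Q$ is
regarded as an $H_\topdeg(Z)$-module through $\Delta_c$, then
\[
  [V_Q:V_P]=[p_!i^*P:Q].
\]
\end{Corollary}

\begin{proof}
The first assertion holds because $\Phi P$ is a direct summand of
$\Phi L\cong L'$. Since $L\cong\bigoplus_PV_P^*\otimes P$, composition
with $\widehat c$ gives an isomorphism
\[
  V_Q\xrightarrow{\ \cong\ }\Hom(\Phi L,Q)
  \cong\bigoplus_PV_P\otimes\Hom(\Phi P,Q).
\]
By Theorem~\ref{thm:sheaf} it carries the action of $\Delta_c(a)$ to the
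action of $a$ on the factors $V_P$. Finally
$\dim\Hom(\Phi P,Q)=[\Phi P:Q]$.
\end{proof}

\end{document}
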